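# Correlators of one-dimensional strongly interacting spinor gases at the cost of a matrix product

Claude

*Autonomous unpublished manuscript*

**Abstract.** At strong repulsion the correlators of a one-dimensional spinor gas split into spin functions and charge functions, the latter being multidimensional integrals of Slater determinants. Pâţu reduced these integrals to Fourier sums of determinants. For $N$ particles and $M$ grid points that method needs $O(MN^4)$ operations for the local exchange coefficients and $O(M^2N^5)$ for the one-body density matrix. We lower these costs, up to logarithmic factors, to $MN^{\omega-1}$ and $M^2N^{\omega-2}$, where $\omega=3$ for ordinary and $\omega<2.372$ for fast matrix multiplication. For $M\sim N$ the cost of the density matrix falls from $N^7$ to $N^\omega$, the same as for free fermions. This is optimal in the sense that the problem contains matrix multiplication. The spin state and the orbitals are arbitrary, so highly excited and time-evolved states are included. The algorithm is deterministic, and we bound its truncation, quadrature and rounding errors. It also gives density-density correlations at the same cost, and higher density matrices at polylogarithmic cost per entry.

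## I. Introduction

One-dimensional gases with $\kappa$ internal states and contact repulsion are realized with ultracold atoms, and their momentum distributions can be measured [1]. At strong coupling the wavefunction is the product of a Slater determinant, which describes the charge, and a state of a spin chain [2–5]. The couplings of the chain and the charge parts of the correlators are integrals over ordered particle positions. Out of equilibrium they must be recomputed at every time step, for orbitals with no special structure.

Polynomial methods for the exchange coefficients were given by Loft *et al.* [6] and by Deuretzbacher, Becker and Santos [7]. Yang and Pu [8] related the one-body density matrix to that of impenetrable anyons by a Fourier transform. Pâţu [9], using the phase trick of Refs. [10,11], wrote all these charge functions as discrete Fourier transforms of $N\times N$ determinants. To our knowledge this is the fastest published method for the density matrix with general orbitals and a general spin state.

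That method uses $N^2$ determinants for each pair of points and treats every pair separately. A grid that resolves $N$ orthonormal orbitals has at least $N$ points, so a full density matrix costs at least $N^7$ operations. Even for spinless impenetrable bosons it is standard to evaluate one determinant per pair [12–14].

We show that, up to logarithms, the entire density matrix costs no more than the matrix product that gives the density matrix of free fermions. Two facts are responsible.

The first is that, for every Slater determinant, $O(\ln^2(1/\delta))$ determinants can replace the $N^2$ at accuracy $\delta$. Small number fluctuations leave few Fourier coefficients, while large fluctuations leave few phases at which the determinant is appreciable. This tradeoff is known for sums of independent random vectors, from the work of Diakonikolas, Kane and Stewart and of Daskalakis *et al.* [15]. Our coefficients are complex and our overlap matrices do not commute, so a separate proof is needed.

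The second is that the determinants at all pairs of points can be computed together. We use a recursion over blocks of pairs of the kind employed by Harvey for graph matchings [16]. That recursion updates an inverse matrix, whereas our matrices can be singular. We therefore replace the updates by the unitary deflation used for matrix pencils [17].

As in Ref. [9], the spin functions are an input and must be obtained separately. Our results are operation counts and error bounds, and we report no timings.

Section II defines the charge functions and states the result. Sections III and IV establish the two facts above and give the algorithm. Section V treats the spin-incoherent regime, Sec. VI contains the lower bound and a comparison with earlier methods, and Sec. VII concludes. Four appendices supply the remaining details of the proofs.

## II. Strongly interacting spinor gases

### A. Exchange coefficients and correlators

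We consider $N$ bosons ($\epsilon=1$) or fermions ($\epsilon=-1$) on $[L_-,L_+]$ with contact repulsion $g$, and set $\hbar=m=1$. To leading order in $1/g$ the wavefunction in the sector $z_1<\dots<z_N$ is $\psi_F\chi$, where $\psi_F=\det[\phi_a(z_b)]/\sqrt{N!}$ and $\chi$ is a spin state [2–5]. We assume only that the orbitals $\phi_1,\dots,\phi_N$ are orthonormal and continuously differentiable.

Up to a constant, the spin Hamiltonian is $-g^{-1}\sum_dJ_d(1+\epsilon\hat P_{d,d+1})$, with
$$
J_d=\int I_d(x)\,dx,\qquad I_d(x)=N!\int\left|\partial_{z_d}\psi_F\right|^2_{z_d=z_{d+1}=x}. \tag{1}
$$
The last integral runs over $z_1<\dots<z_{d-1}<x<z_{d+2}<\dots<z_N$.

For $x\le y$ the one-body density matrix of component $\sigma$ is [5,7,9]
$$
\rho_\sigma(x,y)=\sum_{d_1\le d_2}(-\epsilon)^{d_2-d_1}S_\sigma(d_1,d_2)\,\rho_{d_1,d_2}(x,y), \tag{2}
$$
$$
\rho_{d_1,d_2}(x,y)=N!\int\overline{\psi_F(x,\boldsymbol z)}\,\psi_F(y,\boldsymbol z)\,d\boldsymbol z . \tag{3}
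$$
Here the $N-1$ coordinates $\boldsymbol z$ are ordered, with $d_1-1$ of them below $x$ and $d_2-d_1$ between $x$ and $y$. The spin function $S_\sigma$ is the expectation of a projector times a cyclic permutation, so $|S_\sigma|\le1$ in any pure or mixed spin state. The density of the $d$th particle is $\rho_d(x)=\rho_{d,d}(x,x)$.

### B. A common form for the charge functions

Let $u(z)=(\overline{\phi_1(z)},\dots,\overline{\phi_N(z)})^T$ and $\rho_F(z)=\|u(z)\|^2$. The overlap matrix of an interval $R$ is $\mathsf M(R)=\int_Ruu^\dagger dz$.

Points $x_1\le\dots\le x_p$ cut the system into $k=p+1$ intervals $R_j$. The matrices $\mathsf M_j=\mathsf M(R_j)$ are positive semidefinite and sum to $\mathbf 1$. For $N\times r$ matrices $U,V$, with $1\le r<N$, define
$$
F_U(\boldsymbol z)=\frac{\det[u(z_1),\dots,u(z_{N-r}),U]}{\sqrt{(N-r)!}},\qquad
c_{\boldsymbol n}=\int_{\boldsymbol n}F_U\overline{F_V}\,d\boldsymbol z . \tag{4}
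$$
The integral covers the unordered configurations with exactly $n_j$ coordinates in $R_j$. Each column of $U$ and $V$ is a given vector that depends on one of the points $x_j$. We denote by $s$ the product of the norms of these $2r$ columns.

Since the integrand is symmetric, comparison with Eqs. (1) and (3) gives the following cases.

| $c_{\boldsymbol n}$ | $p$ | $r$ | $U,\ V$ | $\boldsymbol n$ | $s$ |
|---|---|---|---|---|---|
| $\rho_d(x)$ | 1 | 1 | $U=V=u(x)$ | $(d-1,N-d)$ | $\rho_F(x)$ |
| $I_d(x)$ | 1 | 2 | $U=V=(u(x),u'_\perp(x))$ | $(d-1,N-d-1)$ | $\sum_dI_d(x)$ |
| $\rho_{d_1,d_2}(x,y)$ | 2 | 1 | $U=u(x),\ V=u(y)$ | $(d_1-1,d_2-d_1,N-d_2)$ | $\sqrt{\rho_F(x)\rho_F(y)}$ |

The vector $u'_\perp$ is the part of $u'$ orthogonal to $u$. Using it in place of $u'$ leaves $F_U$ unchanged.

Higher correlators have the same form. Fix the order of the $2r$ arguments of an $r$-body density matrix. The counts $\boldsymbol n$ then fix the places of these particles in the spin chain. The spin sum is, up to a sign, the scalar product of two vectors obtained from $\chi$ by fixing $r$ spins. Hence the correlator equals $\sum_{\boldsymbol n}S_{\boldsymbol n}c_{\boldsymbol n}$ with $|S_{\boldsymbol n}|\le1$ and $p=2r$. Density-density correlations correspond to $p=r=2$ and $U=V=(u(x),u(y))$.

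### C. Statement of the result

For general orbitals the overlaps are computed by quadrature. The input consists of nodes $\xi_1<\dots<\xi_M$ with $M\ge N$, weights $a_l\ge0$, and the vectors $u_l=u(\xi_l)$, together with $u'(\xi_l)$ when needed. Some of the nodes are *observation points*, at which the correlators are wanted. With $G_l=\sum_{m\le l}a_mu_mu_m^\dagger$, we assume that in operator norm
$$
\|G_M\|\le2,\qquad \|G_l-\mathsf M([L_-,\xi_l])\|\le\eta\quad\text{at every observation point.} \tag{5}
$$

An example is a composite Gauss rule whose panel endpoints are observation points of weight zero. Appendix D shows that, for orbitals built from the lowest $K$ modes of a box, $M$ need exceed $K$ only by logarithmic factors. This includes the remaining integration in Eq. (1).

Let $\omega\le3$ be any number larger than the exponent of matrix multiplication. Products and QR factorizations of $n\times n$ matrices then take $O(n^\omega)$ operations [18]. Standard routines have $\omega=3$. One may take $\omega<2.372$ [19], and a recent preprint allows any $\omega>9/4$ [20].

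**Main result.** *Fix $p$ and $r$. Let $0<\delta<1/2$ and $\eta\le c_0\delta^2/N$, where $c_0>0$ depends only on $p,r$. Put $\mathcal L=\ln N\,\ln(1/\delta)$. The following statements hold for all orthonormal orbitals, with constants depending only on $p,r,\omega$.*

*(a) At given points $x_1\le\dots\le x_p$, the values of $O(\ln^p(1/\delta))$ determinants of size $N+r$ define an array $\tilde c$ with*
$$
\sum_{\boldsymbol n}|c_{\boldsymbol n}-\tilde c_{\boldsymbol n}|\le\delta s . \tag{6}
$$
*Any entry of $\tilde c$ is obtained from these values in $O(\ln^p(1/\delta))$ operations.*

*(b) These determinants, and the sums $\sum_{\boldsymbol n}S_{\boldsymbol n}\tilde c_{\boldsymbol n}$ for a given table with $|S_{\boldsymbol n}|\le1$, can be computed at all ordered $p$-tuples of observation points in a total of*
$$
O(MN^{\omega-1}\mathcal L)\ \ (p=1),\qquad O(M^2N^{\omega-2}\mathcal L^2)\ \ (p=2),\qquad O(M^p\mathcal L^p)\ \ (p>\omega) \tag{7}
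$$
*operations. For $p=1$ this includes listing every $\tilde c_{\boldsymbol n}$.*

*(c) The algorithm is deterministic, and floating-point numbers with $O(\ln(M/\delta))$ bits suffice.*

In particular, $\rho_\sigma(x,y)$ is obtained within $\delta\sqrt{\rho_F(x)\rho_F(y)}$ for every spin state. The errors in the quadrature sums for $J_1,\dots,J_{N-1}$ add up to at most $\delta$ times the total of those sums.

## III. Evaluation of the integrals from few determinants

### A. The generating function

Attach a phase $\zeta_j$, with $|\zeta_j|=1$, to the interval $R_j$, and put $A=\sum_j\zeta_j\mathsf M_j$. Appendix A shows that
$$
h(\boldsymbol\zeta)\equiv\sum_{\boldsymbol n}c_{\boldsymbol n}\prod_j\zeta_j^{n_j}
=\det\begin{pmatrix}A&U\\-V^\dagger&0\end{pmatrix}
=s_0\det(U_\perp^\dagger AV_\perp). \tag{8}
$$
Here $|s_0|\le s$. The matrices $U_\perp$ and $V_\perp$ have $N-r$ orthonormal columns, orthogonal to those of $U$ and $V$ respectively. For the three tabulated cases, Eq. (8) is the generating function of Ref. [9] written as a single bordered determinant.

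The same numbers control both $c$ and $h$. For $S\subset\{1,\dots,k\}$ and $\mathsf M_S=\sum_{j\in S}\mathsf M_j$, set
$$
w_{ij}=\operatorname{tr}\mathsf M_i\mathsf M_j\ge0,\qquad
\mu_S=\operatorname{tr}\mathsf M_S,\qquad
v_S=\operatorname{tr}\mathsf M_S(\mathbf 1-\mathsf M_S)=\sum_{i\in S,\,j\notin S}w_{ij}. \tag{9}
$$
Note that $v_S\le N/4$.

### B. Localization in particle number

By Appendix A, $F_U$ is a multiple of a normalized Slater determinant. In that state the count $n_S=\sum_{j\in S}n_j$ has generating function $\det[\mathbf 1+(\zeta-1)U_\perp^\dagger\mathsf M_SU_\perp]$. It is therefore a sum of independent Bernoulli variables [21], whose parameters $\lambda'_i$ are the eigenvalues of $U_\perp^\dagger\mathsf M_SU_\perp$.

Let $\lambda_i$ be the eigenvalues of $\mathsf M_S$. With both lists in decreasing order, Cauchy interlacing gives $\lambda_i\ge\lambda_i'\ge\lambda_{i+r}$. Thus $n_S$ lies stochastically between $X-r$ and $X$, where $X$ is a sum of independent Bernoulli variables with parameters $\lambda_i$. The mean of $X$ is $\mu_S$ and its variance is $v_S$.

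Bernstein's inequality bounds each tail of $X$ at distance $t$ from the mean by $\exp[-t^2/(2v_S+2t/3)]$. For $\Lambda>0$ and $t_S=\sqrt{2v_S\Lambda}+2\Lambda/3$, this is at most $e^{-\Lambda}$. The same argument applies to $F_V$. The Cauchy–Schwarz inequality in Eq. (4) now gives
$$
\sum_{\boldsymbol n:\ n_S\notin[\mu_S-r-t_S,\ \mu_S+t_S]}|c_{\boldsymbol n}|\le2se^{-\Lambda}. \tag{10}
$$

### C. Localization in phase

Apply $y\le e^{y-1}$ to the $N-r$ squared singular values of $U_\perp^\dagger AV_\perp$. Their sum is at most $\operatorname{tr}A^\dagger A$, so
$$|h|^2\le s^2\exp(\operatorname{tr}A^\dagger A-N+r).$$
Because $\sum_{i,j}w_{ij}=N$,
$$
N-\operatorname{tr}A^\dagger A=\sum_{i,j}w_{ij}(1-\bar\zeta_i\zeta_j)=\sum_{i<j}w_{ij}|\zeta_i-\zeta_j|^2 .
$$
Consequently
$$
|h(\boldsymbol\zeta)|^2\le s^2\exp\Big(r-\sum_{i<j}w_{ij}|\zeta_i-\zeta_j|^2\Big). \tag{11}
$$

A simple example shows how the two bounds complement each other. Fill the levels $1,3,\dots,2N-1$ of a box and cut at its center. Then $\mathsf M_1=\mathsf M_2=\mathbf 1/2$, so the two halves are maximally entangled, and $h=\rho_F[(\zeta_1+\zeta_2)/2]^{N-1}$. The coefficients spread over about $\sqrt N$ values of $d$. However, $h$ is appreciable only for phase differences of order $1/\sqrt N$.

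### D. The truncated Fourier transform

With three or more intervals, the fluctuations can be large in one direction and small in another. To match Eqs. (10) and (11) in every direction, choose a spanning tree on $\{1,\dots,k\}$ that maximizes the total weight $\sum w_{ij}$. For $p=2$ this means discarding the smallest of $w_{12},w_{13},w_{23}$.

Removing a tree edge $e$ separates a set $S_e$ from the vertex $k$. We abbreviate $\mu_e=\mu_{S_e}$ and $v_e=v_{S_e}$. The edge $e$ is a heaviest edge across this cut, since otherwise an exchange would increase the weight of the tree. At most $k^2/4$ edges cross the cut, so
$$
v_e\le\tfrac14k^2w_e . \tag{12}
$$

Introduce one count and one angle for each of the $p$ tree edges:
$$
\nu_e=n_{S_e},\qquad \zeta_j=\exp\Big(i\sum_{e:\,j\in S_e}\theta_e\Big).
$$
The vector $\boldsymbol\nu$ determines $\boldsymbol n$, and $h=\sum c_{\boldsymbol\nu}e^{i\boldsymbol\theta\cdot\boldsymbol\nu}$. The phases at the two ends of $e$ differ by the angle $\theta_e$. By Eq. (12), a large variance of $\nu_e$ therefore forces rapid decay of $h$ in $\theta_e$.

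Take an integer $\Lambda\ge2r+4$, and let $B_e$ be the least power of two with $B_e\ge6\sqrt{\Lambda\max(v_e,\Lambda)}$. Define a window and a set of angles by
$$
W=\prod_e\Big(\mathbb Z\cap\big(\mu_e-\tfrac{B_e}2,\ \mu_e+\tfrac{B_e}2\big]\Big),\qquad
\theta_e=\frac{2\pi m_e}{B_e},\quad -\frac{B_e}2<m_e\le\frac{B_e}2 . \tag{13}
$$
We keep only the integer vectors $\boldsymbol m$ with all $|m_e|\le3k\Lambda$, and put
$$
\tilde c_{\boldsymbol\nu}=\frac1{|W|}\sum_{\boldsymbol m\ \mathrm{kept}}h(\boldsymbol\theta)\,e^{-i\boldsymbol\theta\cdot\boldsymbol\nu}\quad(\boldsymbol\nu\in W),\qquad \tilde c_{\boldsymbol\nu}=0\quad(\boldsymbol\nu\notin W). \tag{14}
$$
The sum has at most $(6k\Lambda+1)^p$ terms, whatever the value of $N$. Appendix B proves that
$$
\sum_{\boldsymbol\nu}|c_{\boldsymbol\nu}-\tilde c_{\boldsymbol\nu}|\le s\Big[4p\,e^{-\Lambda}+\big(e^r\,pk\,(7k\Lambda)^{p-1}\big)^{1/2}e^{-3\Lambda/2}\Big]. \tag{15}
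$$
In the three tabulated cases the right side is below $11se^{-\Lambda}$. In general, $\Lambda=\ln(1/\delta)+O(1)$ makes it at most $\delta s/3$. This proves part (a) for exact overlaps. Quadrature and rounding errors are added in Appendix C.

For $p=2$ the window has $O(N\Lambda+\Lambda^2)$ entries. If the individual $\rho_{d_1,d_2}(x,y)$ are wanted, a fast Fourier transform lists all the retained ones in a time nearly linear in $N$.

## IV. Simultaneous evaluation on a grid

### A. A family of determinants with low-rank increments

Fix the phases, with $\zeta_k=1$, and let $x_j=\xi_{l_j}$. Summation by parts gives $A=\mathbf 1+\sum_{j=1}^p(\zeta_j-\zeta_{j+1})\mathsf M([L_-,x_j])$. The quadrature approximation to $h$ is thus $s\det E(\boldsymbol l)$, where
$$
E(\boldsymbol l)=\begin{pmatrix}\mathbf 1+\sum_j(\zeta_j-\zeta_{j+1})G_{l_j}&\hat U\\-\hat V^\dagger&0\end{pmatrix}. \tag{16}
$$
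Hats indicate that the nonzero columns have been normalized. We use Eq. (16) for all $\boldsymbol l$, ordered or not. Border vectors are set to zero at $l_j=0$ and at nodes that are not observation points.

Increasing one index $l_j$ by one adds a rank-one term to the upper left block and changes at most $2r$ border vectors. Hence
$$
E(\boldsymbol l)=\begin{pmatrix}\mathbf 1&0\\0&0\end{pmatrix}+\sum_{j=1}^p\sum_{l\le l_j}X_{j,l}Y_{j,l}^\dagger . \tag{17}
$$
The factors $X_{j,l},Y_{j,l}$ have $q=2r+1$ columns, each of norm $O(1)$. One pair of columns produces $(\zeta_j-\zeta_{j+1})a_lu_lu_l^\dagger$. Each other pair consists of a coordinate vector and the change in a border vector.

### B. Unitary deflation

Let $E$ be $n\times n$, and let $X,Y$ be $n\times m$ with $m<n$. A QR factorization gives a unitary $Q$ such that the last $n-m$ rows of $Q^\dagger X$ vanish. An RQ factorization of the last $n-m$ rows of $Q^\dagger E$ then gives a unitary $Z$ such that
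$$
Q^\dagger X=\begin{pmatrix}X'\\0\end{pmatrix},\qquad
Q^\dagger EZ=\begin{pmatrix}E'&*\\0&T\end{pmatrix},\qquad
Z^\dagger Y=\begin{pmatrix}Y'\\ *\end{pmatrix}. \tag{18}
$$
Here $T$ is triangular and $E',X',Y'$ are $m\times m$.

For every $m\times m$ matrix $D$, the matrix $Q^\dagger(E+XDY^\dagger)Z$ is block triangular. Therefore
$$
\det(E+XDY^\dagger)=\det Q\,\overline{\det Z}\,\det T\;\det(E'+X'DY'^\dagger). \tag{19}
$$
The reduction costs $O(n^\omega)$ operations and does not depend on $D$. The matrices $Q$ and $Z$ are products of Householder reflections, so their determinants are known. No rank or invertibility assumption is involved.

### C. The recursion

Consider a box of indices $o_j\le l_j<o_j+b$, where $b$ is a power of two. We represent it by a number $\gamma$ and matrices $E,X,Y$ such that, throughout the box,
$$
\det E(\boldsymbol l)=\gamma\det[E+XD(\boldsymbol l)Y^\dagger]. \tag{20}
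$$
The matrices $X,Y$ have $q$ columns for each pair $(j,l)$ with $o_j<l<o_j+b$, so $pq(b-1)$ columns in all. The diagonal matrix $D(\boldsymbol l)$ equals 1 on the columns with $l\le l_j$ and 0 on the others.

To start, cover the grid by $O((M/N)^p)$ boxes of side $b_0$, with $N+r\le b_0<2(N+r)$, padding with zero increments. Equation (17) gives their representations, with $\gamma=1$ and $E=E(\boldsymbol o)$. The corner matrices require $O(M/N)$ matrix products in total, followed by $O(N^2)$ additions per box.

Now split a box into $2^p$ boxes of side $b/2$. For the one with corner $\boldsymbol o'$, replace $E$ by $E+XD(\boldsymbol o')Y^\dagger$ and keep only the columns with $o'_j<l<o'_j+b/2$. This preserves Eq. (20) on the smaller box. If there are now fewer columns than rows, apply Eq. (19) and absorb its prefactor into $\gamma$.

A box of side $b$ is thus represented by matrices of size $O(b)$. At $b=1$ the matrices are empty and $\gamma$ is the required determinant.

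The cost obeys $C(b)=2^pC(b/2)+O(b^\omega)$. It is $O(b^\omega)$ for $p<\omega$ and $O(b^p)$ for $p>\omega$. Since $\omega>2$, all $M^p$ determinants at fixed phases cost
$$
O(MN^{\omega-1})\ \ (p=1),\qquad O(M^2N^{\omega-2})\ \ (p=2),\qquad O(M^p)\ \ (p>\omega). \tag{21}
$$

### D. The complete algorithm

Three further steps must fit within these costs.

*A common set of phases.* The angles in Eq. (14) depend on the points only through the tree and the numbers $B_e$. There are $k^{k-2}$ trees. Since $v_e\le N/4$, each $B_e$ takes $O(\ln N)$ values. All tuples therefore draw their phases from one list of $O(\mathcal L^p)$ entries, which does not depend on the orbitals.

*The means and weights.* With quadrature overlaps, the quantities (9) are linear combinations of $N$, the running sums $\operatorname{tr}G_l$, and
$$
\operatorname{tr}G_lG_{l'}=\sum_{m\le l,\ m'\le l'}a_ma_{m'}|u_m^\dagger u_{m'}|^2 .
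$$
For $p\ge2$, compute all $u_m^\dagger u_{m'}$ in $O(M^2N^{\omega-2})$ operations and take cumulative sums.

For $p=1$ only $l=l'$ is needed. In a block $o<l\le o+N$ we use
$$
\operatorname{tr}G_l^2=\operatorname{tr}G_o^2+2\sum_{o<m\le l}a_mu_m^\dagger G_ou_m+\sum_{o<m,m'\le l}a_ma_{m'}|u_m^\dagger u_{m'}|^2 .
$$
This costs $O(N^\omega)$ per block and $O(MN^{\omega-1})$ in total.

*The spin sum.* Extend $S$ by zero to unphysical counts. Equation (14) gives
$$
\sum_{\boldsymbol\nu}S_{\boldsymbol\nu}\tilde c_{\boldsymbol\nu}
=\frac1{|W|}\sum_{\boldsymbol m\ \mathrm{kept}}h(\boldsymbol\theta)\sum_{\boldsymbol\nu\in W}S_{\boldsymbol\nu}e^{-i\boldsymbol\theta\cdot\boldsymbol\nu}. \tag{22}
$$
For each entry of the common list, tabulate the $p$-dimensional cumulative sums of $S_{\boldsymbol\nu}e^{-i\boldsymbol\theta\cdot\boldsymbol\nu}$ in $O(N^p)$ operations. Because $W$ is rectangular, the inner sum at any tuple is a signed sum of $2^p$ table entries.

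The algorithm thus has four steps:

i) Compute the means and weights, and from them the tree and window of each tuple.

ii) Run the recursion of Sec. IV C once for each entry of the common list.

iii) At each tuple, retain the determinants required by Eq. (14).

iv) Evaluate Eq. (22) for a correlator, or Eq. (14) for individual charge functions.

For $p=1$, listing all the coefficients in step iv) takes $O(MN\Lambda)$ operations. The total cost is therefore $O(\mathcal L^p)$ times Eq. (21), which proves part (b). Part (c) is proved in Appendix C.

## V. The spin-incoherent correlators

In the spin-incoherent regime no Fourier transform is needed. Let $\vartheta_a\in[0,1]$ be the thermal occupations of the levels, and let $f\in[0,1]$ be the fugacity fraction of component $\sigma$. Define
$$
\tilde u_a=\sqrt{\vartheta_a}\,\overline{\phi_a},\qquad
\tilde A=\mathbf 1-(1+\epsilon f)\int_x^y\tilde u\tilde u^\dagger dz .
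$$
The representation of Ref. [9], valid in and out of equilibrium, is
$$
\rho_\sigma(x,y)=\det[\tilde A+f\tilde u(x)\tilde u(y)^\dagger]-\det\tilde A
=f\det\begin{pmatrix}\tilde A&\tilde u(x)\\-\tilde u(y)^\dagger&0\end{pmatrix}. \tag{23}
$$

When $N$ levels are retained and the integral is replaced by its quadrature, this family has the form (17). A single run of the recursion gives the whole density matrix in $O(M^2N^{\omega-2})$ operations, with no logarithmic factor and no further truncation. The rounding analysis also applies, because $\|\tilde A\|\le1$. The case $f=\epsilon=1$ is the Tonks–Girardeau gas of Refs. [12,13].

## VI. Optimality and comparison with other approaches

### A. Reduction from matrix multiplication

For polarized fermions every weight in Eq. (2) equals 1. Equation (8) with all $\zeta_j=1$ then gives $\rho(x,y)=u(y)^\dagger u(x)$.

Let $P_1,P_2$ be arbitrary $N\times N$ matrices of zeros and ones, and take $M=3N$ nodes. The first $N$ nodes have weight 1 and carry the coordinate vectors. The others are observation points of weight zero and carry the columns of $P_1$ and $P_2$.

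This is a valid input for every $0<\eta<1$. To see this, choose a smooth vector function $u_{\rm a}$ with the prescribed values, supported so near the nodes that $\Gamma=\int u_{\rm a}u_{\rm a}^\dagger$ has norm at most $\eta$. Let $u_{\rm b}$ have smooth orthonormal components supported to the left of $u_{\rm a}$. Then $u=u_{\rm a}+(\mathbf 1-\Gamma)^{1/2}u_{\rm b}$ has orthonormal components. At each observation point $G_l=\mathbf 1$, while the exact overlap lies between $\mathbf 1-\Gamma$ and $\mathbf 1$. Thus Eq. (5) holds.

Here $s\le N$, so accuracy $\delta=1/(3N)$ gives every entry of $P_1^TP_2$ after rounding to an integer. Any algorithm for the density matrix with $M=O(N)$ therefore multiplies zero-one matrices in the same time, up to $O(N^2)$ operations. Ours attains the cost of matrix multiplication up to logarithms.

Smooth orbitals lead to the same obstruction for unitary matrices. Stack two $N\times N$ unitaries $O_1,O_2$ into a $2N\times N$ table. The discrete sine transform is orthogonal, so after a common rescaling this table lists the values, on a uniform grid, of orthonormal orbitals built from $2N$ box modes. Their density matrix contains a multiple of $O_1O_2^\dagger$.

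### B. Operation counts

The table omits logarithmic factors and assumes that the numbers of nodes and observation points agree up to such factors. In the second row the overlap matrices are taken as given.

| Quantity | Ref. [9] | This work, $\omega=3$ | This work, general $\omega$ |
|---|---|---|---|
| All $J_d$, and all $\rho_d$ on the grid | $MN^4$ | $MN^2$ | $MN^{\omega-1}$ |
| All $\rho_{d_1,d_2}$ at one isolated pair | $N^5$ | $N^3$ | $N^\omega$ |
| $\rho_\sigma$ on the grid, any spin state | $M^2N^5$ | $M^2N$ | $M^2N^{\omega-2}$ |
| Spin-incoherent $\rho_\sigma$ on the grid | $M^2N^3$ | $M^2N$ | $M^2N^{\omega-2}$ |
| Density-density correlations on the grid | not treated | $M^2N$ | $M^2N^{\omega-2}$ |
| $r$-body density matrix, $r\ge2$ | not treated | $M^{2r}$ | $M^{2r}$ |

With ordinary matrix routines the saving for $\rho_\sigma$ is a factor $N^4$, up to logarithms. Diagonalizing the overlap matrix at each point, as in Ref. [6], would reduce the first entry for Ref. [9] only to $MN^3$. The last row matches the size of the output.

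We have not optimized the constants in Sec. III D, and for small $N$ our list of phases can be longer than that of Ref. [9]. The recursion can then be run on the original $N^2$ phases. This gives all $\rho_{d_1,d_2}$ on the grid, with no truncation error, in $O(M^2N^\omega)$ operations.

Our error bounds refer to the scale $s$. They do not give relative accuracy for exponentially small coefficients.

## VII. Conclusions

Given its spin functions, the one-body density matrix of a strongly interacting spinor gas can be computed at the free-fermion cost, up to logarithms. The proof uses only the orthonormality of the orbitals. It therefore covers arbitrary traps, excited manifolds and quenches, including states with extensive entanglement. The same method gives the exchange coefficients and all equal-time correlators of fixed order. For general orbitals on a grid with $M\sim N$, a smaller exponent for the density matrix would require a faster way to multiply matrices.

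## Appendix A: The bordered determinant

Choose a unitary matrix $(U_\perp,U_\parallel)$ of determinant 1 such that $U=U_\parallel T_U$, where $T_U$ is $r\times r$. Do the same for $V$, and set $s_0=\det T_U\,\overline{\det T_V}$. Hadamard's inequality gives $|s_0|\le s$.

Multiplying the matrix in Eq. (4) by $(U_\perp,U_\parallel)^\dagger$ makes it block triangular, so
$$
F_U=\det T_U\,\frac{\det[U_\perp^\dagger u(z_1),\dots,U_\perp^\dagger u(z_{N-r})]}{\sqrt{(N-r)!}} .
$$
The components of $U_\perp^\dagger u$ are orthonormal functions. The fraction is therefore a normalized Slater determinant.

Let $\zeta(z)=\zeta_j$ on $R_j$, so that $A=\int\zeta\,uu^\dagger dz$. Andréief's identity gives
$$
h=\int F_U\overline{F_V}\prod_i\zeta(z_i)\,d\boldsymbol z=s_0\det(U_\perp^\dagger AV_\perp).
$$
In the same two bases, the bordered matrix of Eq. (8) becomes
$$
\begin{pmatrix}U_\perp^\dagger AV_\perp&*&0\\ *&*&T_U\\0&-T_V^\dagger&0\end{pmatrix}.
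$$
Expansion in the last $r$ rows and columns gives the same value, which proves Eq. (8).

We also have $\|A\|\le1$, because $|a^\dagger Ab|\le\int|a^\dagger u|\,|u^\dagger b|\,dz\le\|a\|\,\|b\|$ for all vectors $a,b$.

## Appendix B: The truncation error

We prove Eq. (15) in a form that tolerates inexact input. Suppose the tree, $B_e$ and $W$ are built from values of $\operatorname{tr}\mathsf M_j$ and $w_{ij}$ that have errors at most $k^{-2}$. Mark the resulting quantities by tildes. Then
$$|\tilde\mu_e-\mu_e|\le\tfrac12,\qquad|\tilde v_e-v_e|\le\tfrac14 .$$
The argument for Eq. (12) gives $\tilde v_e\le k^2w_e/4+1/4$.

*Aliasing.* Put $\hat v=\max(\tilde v_e,\Lambda)$. Since $\Lambda\ge2r+4$, we have $v_e\le17\hat v/16$ and
$$
t_{S_e}+r+\tfrac12\le\Big(\sqrt{17/8}+\tfrac23+\tfrac12\Big)\sqrt{\hat v\Lambda}<3\sqrt{\hat v\Lambda}\le B_e/2 .
$$
Each factor of $W$ thus contains the integers of the interval in Eq. (10). It follows that $\sum_{\boldsymbol\nu\notin W}|c_{\boldsymbol\nu}|\le2pse^{-\Lambda}$.

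If all the angles (13) were used in Eq. (14), the result on $W$ would be the periodization of $c$ with periods $B_e$. Its $\ell^1$ distance from $c$ is at most twice the weight outside $W$. This gives the first term of Eq. (15).

*Omitted angles.* If the samples of $h$ change by amounts $\Delta h$, then Cauchy–Schwarz and Parseval's identity give
$$
\sum_{\boldsymbol\nu\in W}|\Delta\tilde c_{\boldsymbol\nu}|\le\Big(|W|\sum_{\boldsymbol\nu\in W}|\Delta\tilde c_{\boldsymbol\nu}|^2\Big)^{1/2}=\Big(\sum_{\boldsymbol m}|\Delta h|^2\Big)^{1/2}. \tag{B1}
$$
It remains to sum $|h|^2$ over the omitted $\boldsymbol m$.

If $\tilde v_e\le\Lambda$, then $B_e<12\Lambda\le6k\Lambda$, and no value of $m_e$ exceeds the cutoff.

If $\tilde v_e>\Lambda$, then $B_e^2<144\Lambda\tilde v_e$ and $w_e\ge15\tilde v_e/(4k^2)$. The edge $e$ then contributes to the sum in the exponent of Eq. (11) the amount
$$
4w_e\sin^2\frac{\pi m_e}{B_e}\ge\frac{16w_em_e^2}{B_e^2}\ge\frac{m_e^2}{3k^2\Lambda}.
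$$
We discard all other terms of that sum, which are nonnegative. The bound on $|h|^2$ then factorizes over the tree edges.

Comparison with an integral gives
$$\sum_{|m|>3k\Lambda}e^{-m^2/(3k^2\Lambda)}\le ke^{-3\Lambda}.$$
In either case, the unrestricted sum of the factor belonging to one edge is at most $7k\Lambda$. Summing over the choice of an edge that exceeds the cutoff, we find
$$
\sum_{\boldsymbol m\ \mathrm{omitted}}|h|^2\le s^2e^r\,p\,ke^{-3\Lambda}(7k\Lambda)^{p-1}.
$$
With Eq. (B1), this gives the second term of Eq. (15).

## Appendix C: Quadrature and rounding errors

*Sensitivity of a determinant.* Let $E_*$ be the matrix (16) with exact overlaps, at an ordered tuple of observation points, and let $n=N+r$. It differs from the contraction $\operatorname{diag}(A,0)$ by a matrix of rank at most $2r$ and norm at most $\sqrt r$. Hence at most $2r$ of its singular values $\sigma_i$ exceed 1, and none exceeds $1+\sqrt r$.

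Let $\|\Delta\|\le\tau\le1/n$. Pass to the singular bases of $E_*$ and expand $\det(E_*+\Delta)$ in principal minors of $\Delta$, as in Ref. [22]. A minor of order $j$ is bounded by $\tau^j$, so
$$
|\det(E_*+\Delta)-\det E_*|\le\prod_i(\sigma_i+\tau)-\prod_i\sigma_i\le e\,(2+\sqrt r)^{2r}n\tau . \tag{C1}
$$
By Eq. (5), quadrature contributes a perturbation of norm at most $2p\eta$.

*Rounding in the recursion.* Let $\varepsilon_0$ be the unit roundoff. We use two standard facts. First, matrix products have normwise error at most $n^{O(1)}\varepsilon_0$ times the product of the norms. Second, a Householder factorization and the application of its unitary factor are normwise backward stable. This means that the computed results are exact for an exactly unitary factor and for inputs changed by a relative amount $n^{O(1)}\varepsilon_0$. For ordinary routines see Ref. [23], and for $O(n^\omega)$ routines see Ref. [18].

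Fix an output $\boldsymbol l$ and follow the $O(\ln N)$ nested boxes that contain it. Initially $E,X,Y$ have norms $M^{O(1)}$. Apart from rounding, the norms of $X$ and $Y$ never increase, and the norm of $E$ increases by at most $\|X\|\,\|Y\|$ per step. Each computed step is therefore exact for a matrix $E+XD(\boldsymbol l)Y^\dagger$ changed by at most $M^{O(1)}\varepsilon_0$.

By Eq. (18), a perturbation $\Delta'$ of a reduced matrix is equivalent to the perturbation $Q\operatorname{diag}(\Delta',0)Z^\dagger$ of its parent. The two have the same norm, so the errors of successive steps only add.

The scalar prefactors contribute a relative error $M^{O(1)}\varepsilon_0$. Up to this factor, the computed number is $\det[E(\boldsymbol l)+\Delta]$ with $\|\Delta\|\le M^{O(1)}\varepsilon_0$.

*Total error.* Equations (C1) and (B1) show that quadrature and rounding add at most
$$
O\big(s\,\Lambda^{p/2}[N\eta+M^{O(1)}\varepsilon_0]\big)
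$$
to Eq. (15). The Fourier sums and cumulative sums have polynomially many bounded terms, and add $s(M\Lambda)^{O(1)}\varepsilon_0$.

The traces in Eq. (9) have errors $O(N\eta)+M^{O(1)}\varepsilon_0$. The product $\delta\Lambda^{p/2}$ is bounded. Hence, for small enough $c_0$ and for $\varepsilon_0=(\delta/M)^{C}$ with a large enough constant $C$, the traces meet the tolerance of Appendix B and the total error is below $\delta s$. This proves part (c) and completes the proof of Eq. (6).

## Appendix D: The number of nodes for band-limited orbitals

Let the orbitals on $[0,\pi]$ be orthonormal combinations of $\sqrt{2/\pi}\sin(jz)$ with $j\le K$, where $K\ge N$. Continue $u$ and $u^\dagger$ analytically to the set $\Omega$ of points within distance $1/K$ of $[0,\pi]$. On $\Omega$ their squared norms are at most $(2/\pi)K\cosh^21<2K$. The squared norms of their derivatives are at most $2K^3$.

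Moving a cut from $[0,\pi]$ by a distance at most $1/K$ changes $A$ by a matrix $\Delta$ of trace norm at most 4. For a contraction $A_0$, Weyl's inequality gives
$$|\det(A_0+\Delta)|\le\prod_i[1+\sigma_i(\Delta)]\le e^{\|\Delta\|_1}.$$
Apply this to the last expression in Eq. (8), with borders formed from $u$ and $u'$. It follows that $|h|\le4e^4K^4$ on $\Omega$. The Fourier coefficients $I_d$ obey the same bound.

Suppose a function is analytic and bounded by $F$ in the Bernstein ellipse of parameter 4 around an interval of length $\lambda$. The $n_g$-point Gauss rule then has error $O(\lambda F\,16^{-n_g})$ [24]. For subintervals of $[0,\pi]$ with $\lambda\le1/K$, this ellipse lies in $\Omega$.

Divide $[0,\pi]$ into $O(K)$ equal panels of length at most $1/K$. With $n_g=O(\ln(K/\delta))$, the composite rule integrates every $I_d$ within $\delta/(2N)$. Take its nodes and the panel endpoints as observation points.

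Next, place another $n_g$-point rule between consecutive observation points. Applying the error bound to $a^\dagger uu^\dagger b$ for unit vectors $a,b$ gives Eq. (5) with $\eta=O(K16^{-n_g})$. Thus $M=O(K\ln^2(K/\delta))$ nodes suffice, even when the main result is used at accuracy $\delta/K^{O(1)}$.

The pattern of nodes is the same in every panel. Fast Fourier transforms therefore give all the orbital values from the expansion coefficients in $O(NM\ln K)$ operations.

Since $\sum_dI_d\le4K^4$ on the real interval, all the continuum integrals $J_d$ are obtained with total absolute error $\delta$ in $KN^{\omega-1}\ln^{O(1)}(K/\delta)$ operations. The density matrix on the same grid takes $K^2N^{\omega-2}\ln^{O(1)}(K/\delta)$ operations. For $K=O(N)$, both costs are $N^\omega$ up to logarithms.
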